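\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\VFA}{\mathrm{VFA}}
\newcommand{\VFE}{\mathrm{VFE}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\TVFA}{\widetilde{\VFA}}
\newcommand{\TVFE}{\widetilde{\VFE}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}

\begin{document}

\title{A Short Proof of Model Completeness for Contracting Endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dor and Halevi showed that separably closed valued fields with a Frobenius map $x\mapsto x^q$ have a decidable theory, uniformly in $q$. They deduced this from a model completeness theorem for valued fields with a contracting endomorphism that is not onto. We give a short proof of both results, in every characteristic and every degree of imperfection.

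We regard a model as a dense subfield of a model of the inversive theory $\TVFA$ of Dor and Hrushovski. A finitely generated transformally separable extension is first embedded in the larger field, and is then moved into the smaller one by perturbing a single transcendence basis. Transformal Henselizations, generic types of balls and strict amalgamation bases are not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Background}

A \emph{transformal valued field} is a valued field $K$ together with a field endomorphism $\sigma$ under which the valuation ring $\mathcal O$ and its maximal ideal are their own preimages. It is a \emph{Frobenius} transformal valued field if $\sigma$ is the map $x\mapsto x^q$, where $q>1$ is a power of the characteristic. This paper gives a new proof of the following theorem of Dor and Halevi \cite{DHa}, and of the model completeness theorem behind it.

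\begin{introtheorem}\label{A}
The set of sentences true in all separably closed Frobenius transformal valued fields is decidable.
\end{introtheorem}

The main issue is the behavior for large $q$. The \emph{asymptotic theory} of a class of Frobenius transformal valued fields consists of the sentences that hold in all members with $q$ large enough. Its models are \emph{$\omega$-increasing}: $\sigma\gamma>n\gamma$ for every positive value $\gamma$ and every $n\in\mathbf N$. We recall the earlier work before stating the results.

\subsubsection{The Inversive Case}
A difference field is \emph{inversive} if $\sigma$ is onto. Let $\VFA$ be the theory of perfect, inversive, $\omega$-increasing transformal valued fields. Dor and Hrushovski \cite{DHr} proved that $\VFA$ has a model companion $\TVFA$, and that this is the asymptotic theory of the algebraically closed, nontrivially valued Frobenius fields. The model companion in characteristic zero is due to Durhan \cite{Az}. The link with the Frobenius rests on the twisted Lang--Weil estimates \cite{Hr,SV}.

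\subsubsection{Transformally Separable Extensions}
An extension $E/F$ of difference fields is \emph{transformally separable} if tuples from $F$ that are linearly independent over $F^\sigma=\sigma(F)$ remain so over $E^\sigma$. For a theory $T$, let $T_\lambda$ be its expansion by predicates for linear independence over the image of $\sigma$. An embedding of models of $T_\lambda$ is thus a transformally separable embedding; the transformal $\lambda$-functions of \cite{DHa} give the same embeddings. Chatzidakis and Hrushovski \cite{CH} used such extensions to treat separably closed Frobenius fields without a valuation. Building on \cite{DHa}, Ramello \cite{Ra} proved a relative quantifier elimination for much more general valued difference fields of residue characteristic zero.

\subsection{Main Results}

Let $\VFE$ be the theory of $\omega$-increasing transformal valued fields $K$ such that $K$ contains the perfect hull of $K^\sigma$, and $K^\sigma$ is relatively separably closed in $K$. For $e\in\mathbf N\cup\{\infty\}$, let $\VFE_{\le e}$ say in addition that the degree of imperfection is at most $e$. The next two theorems are also from \cite{DHa}.

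\begin{introtheorem}\label{B}\leavevmode
\begin{enumerate}
\item The models of $\VFE$ whose inversive hull satisfies $\TVFA$ form an elementary class. Let $\TVFE$ be its theory, and let $\TVFE_e$ be the theory of its non-inversive members of degree of imperfection $e$.
\item Fix the characteristic and $e$, with $e=0$ in characteristic zero. Then $(\TVFE_e)_\lambda$ is model complete, and it is the model companion of $(\VFE_{\le e})_\lambda$.
\item Two non-inversive models of $\TVFE$ are elementarily equivalent if and only if they have the same characteristic, the same degree of imperfection, and isomorphic actions of $\sigma$ on the algebraic closure of the prime field. Every such action occurs with every characteristic and $e$ as in (2).
\end{enumerate}
\end{introtheorem}

The inversive models of $\TVFE$ are the models of $\TVFA$. As in \cite[Section 7]{DHa}, model completeness is asserted with these set apart and with $e$ fixed. This is necessary, since a transformally separable extension can destroy inversiveness or raise $e$.

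\begin{introtheorem}\label{C}
Let $\widetilde T$ be the asymptotic theory of the separably closed, nontrivially valued Frobenius transformal valued fields. Then $\widetilde T$ is axiomatized by $\TVFE$ and the sentences saying that a perfect model of positive characteristic is inversive. Both $\widetilde T$ and $\TVFE$ are decidable.
\end{introtheorem}

\subsubsection{The Proof}
Let $K$ be a saturated model. We have to embed in $K$ a transformally separable extension of a small subfield $F$, generated by a finite tuple $a$. The theorem of Dor and Hrushovski places $a$ in a model $L$ of $\TVFA$ in which $K$ is dense. Three observations then move $a$ into $K$.
\begin{itemize}
\item There is a transformally independent subtuple $b$ such that $a$ is separably algebraic over $F$, $b$ and the proper transforms of $a$ (Lemma \ref{free}).
\item The complete type in $L$ of a transformally independent tuple is open (Lemma \ref{open}). So we may take $b$ in $K$, and as generic as we like.
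\item Once $b$ lies in $K$, so does all of $a$. The reason is that a tuple in $\sigma^{-n-1}K$ has its proper transforms in the separably closed field $\sigma^{-n}K$ (Lemma \ref{hull}).
\end{itemize}

In \cite{DHa} the embedding is built in stages, alternating transformally algebraic extensions with single transformally transcendental elements. Each intermediate field must be shown to be an amalgamation base over which the ambient field stays transformally separable, or almost so. This calls for a structure theory of transformally separable extensions, and for the results of \cite{DHr} on transformal Henselizations, on finite $\sigma$-invariant Galois extensions and on generic types of balls. We move the whole tuple at once, so there are no intermediate fields to control. The same moving argument gives Theorem \ref{B}(1) and puts Frobenius ultraproducts in the class, without reference to the axioms of $\TVFA$.

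Apart from classical field theory and model theory, our only input is the main theorem of \cite{DHr} on the inversive case (Fact \ref{vfa}), on which \cite{DHa} also relies. No result of \cite{DHa} or \cite{CH} is assumed. We do not revisit the further results of \cite{DHa}, such as the explicit list of axioms, stable embeddedness and the stability theory.

\subsubsection{Sources}
Several ideas are taken from \cite{DHa} and reproved here. Lemma \ref{criterion} is a special case of a criterion given there, and the tuple $b$ is the one used there for separable generation. Also from \cite{DHa} are the descent of simple roots from the inversive hull, the proof of density through the equation $x^\sigma-tx=c$, the generic elements of Lemma \ref{large}, and the use of density to meet a valuative and a separability requirement together. For valued fields with no endomorphism, separably closed fields were treated by Delon \cite{De} and Hong \cite{Ho}, and the dense pairs $(K^{\alg},K)$ by Hils, Kamensky and Rideau \cite{HKR}. Perturbing an embedding to make it separable is known in that setting as ``wiggling''; see \cite{An}. A statement related to Lemma \ref{open}, for sets definable in the language of difference rings, is \cite[Lemma 2.26]{HHYZ}.

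\section{Preliminaries}

\subsection{Conventions and Notation}

The language is that of rings, with a symbol for $\sigma$ and a relation $vx\le vy$. When a $\kappa$-saturated structure is given, $\kappa$ is uncountable and \emph{small} means of cardinality less than $\kappa$.

\subsubsection{Field Theory}
We write $p$ for the characteristic exponent. A family in a field $E$ is \emph{$p$-independent over} a subfield $F$ if no member lies in the field generated by $FE^p$ and the other members. If $F$ is not mentioned, it is the prime field. A \emph{$p$-basis} is a maximal $p$-independent family, and its size, in $\mathbf N\cup\{\infty\}$, is the \emph{degree of imperfection}. When $p=1$ all these families are empty. For the following see \cite[Chapter 2]{FJ} and \cite[Chapter VIII]{La}.

\begin{fact}\label{fields}\leavevmode
\begin{enumerate}
\item Linearly disjoint field extensions are algebraically disjoint. The converse holds if one of them is regular.
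\item $E/F$ is separable if and only if some, equivalently every, $p$-basis of $F$ is $p$-independent in $E$.
\item Let $E=F(a)$ be separable over $F$, with $a$ finite. Every subtuple of $a$ that is $p$-independent over $F$ in $E$ extends to a subtuple that is a separating transcendence basis of $E/F$.
\end{enumerate}
\end{fact}

In (3), one takes a subtuple whose differentials form a basis of $\Omega_{E/F}$.

\subsubsection{Difference Algebra}
We write $x^\sigma$ for $\sigma(x)$. A tuple $b$ is \emph{transformally independent} over $F$ if the coordinates of $b,b^\sigma,b^{\sigma^2},\dots$ are algebraically independent over $F$.

A difference field $E$ is \emph{closed under twists} if it contains the perfect hull of $E^\sigma$. For a finite tuple $a$ from such a field, put
\[
a^+=\{x^{\sigma^i/p^m} : x\text{ a coordinate of }a,\ i\ge1,\ m\ge0\}.
\]
If $F\subseteq E$ is a difference subfield closed under twists, then so is $F\langle a\rangle=F(a,a^+)$. A separably closed, $\omega$-increasing transformal valued field is a model of $\VFE$ exactly when it is closed under twists.

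The \emph{inversive hull} of $E$ is $\bigcup_n\sigma^{-n}E$. If $E$ is an $\omega$-increasing transformal valued field, so is its inversive hull, in a unique way. If $E$ is also closed under twists, the hull is perfect, and hence a model of $\VFA$. If moreover $E$ is separably closed, the hull is algebraically closed.

\subsection{The Theory $\TVFA$}

\begin{fact}[{\cite[Introduction and Theorem 9.20]{DHr}}]\label{vfa}\leavevmode
\begin{enumerate}
\item $\TVFA$ is model complete, and every model of $\VFA$ embeds in a model of $\TVFA$.
\item Two models of $\TVFA$ containing a common algebraically closed model $A$ of $\VFA$ are elementarily equivalent over $A$.
\item The class of algebraically closed, nontrivially valued Frobenius transformal valued fields has a decidable theory. Its asymptotic theory is $\TVFA$, which is also decidable.
\end{enumerate}
\end{fact}

A model complete theory has $\forall\exists$ axioms. So by (1), an existentially closed substructure of a model of $\TVFA$ is an elementary substructure. We also use Robinson's theorem \cite{Ro} that algebraically closed, nontrivially valued fields of a given positive characteristic are all elementarily equivalent.

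\section{Transformally Separable Extensions}

This section contains the difference algebra that we need; valuations play no role in it. Four properties are immediate from the definition. Transformally separable extensions compose. If $E/F$ is transformally separable, so is $D/F$ for $F\subseteq D\subseteq E$. Elementary extensions are transformally separable. So is every extension of an inversive field.

\begin{lem}\label{criterion}
Let $E/F$ be an extension of difference fields, with $F$ closed under twists. If it is transformally separable, then $E/F$ is separable, and $F$ and $E^\sigma$ are algebraically disjoint over $F^\sigma$. The converse holds when $F$ is separably closed.
\end{lem}

\begin{proof}
If $E^\sigma$ is linearly disjoint over $F^\sigma$ from $F$, then it is also linearly disjoint from the perfect hull of $F^\sigma$, which lies in $F$. So $E^\sigma/F^\sigma$ is separable, and so is the isomorphic extension $E/F$. Conversely, if $F$ is separably closed and $E/F$ is separable, then $E/F$ is regular, and so is $E^\sigma/F^\sigma$. The rest of both directions is Fact \ref{fields}(1).
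\end{proof}

\begin{defn}
Let $F\subseteq E$ be difference fields closed under twists, and let $a$ be a finite tuple from $E$. A \emph{free part} of $a$ over $F$ is a subtuple that is a separating transcendence basis of $F\langle a\rangle$ over $F(a^+)$.
\end{defn}

\begin{lem}\label{free}
Suppose in addition that $E/F$ is transformally separable.
\begin{enumerate}
\item The tuple $a$ has a free part over $F$. It can be chosen to contain any given subtuple $c$ that is $p$-independent over $F$ in $E$.
\item Every free part $b$ is transformally independent over $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $D=F\langle a\rangle$ and $D_1=F(a^+)$. Then $D=D_1(a)$ and $D^\sigma\subseteq D_1$.

(1) Let $B_0$ be a $p$-basis of $F$. It is $p$-independent in $D$, because $D/F$ is separable by Lemma \ref{criterion}. Every element of $a^+$ is the $p$-th power of an element of $a^+$, so $D_1=D_1^p(B_0)$. Thus $B_0$ is a $p$-basis of $D_1$, and $D/D_1$ is separable by Fact \ref{fields}(2). Since $D_1D^p\subseteq FE^p$, the tuple $c$ is $p$-independent over $D_1$ in $D$. Apply Fact \ref{fields}(3).

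(2) Suppose inductively that $u=(b,\dots,b^{\sigma^{n-1}})$ is algebraically independent over $F$. Then $u^\sigma$ is algebraically independent over $F^\sigma$, and hence over $F$ by Lemma \ref{criterion}. The tuple $u^\sigma$ lies in $D_1$, and $b$ is algebraically independent over $D_1$. So $(b,u^\sigma)$ is algebraically independent over $F$.
\end{proof}

\begin{lem}\label{large}
Let $K$ be separably closed, closed under twists and not inversive. Then $K$ is not algebraic over $K^\sigma$. If $K$ is $\kappa$-saturated, its transcendence degree over $K^\sigma$ is at least $\kappa$.
\end{lem}

\begin{proof}
Suppose $K$ is algebraic over the separably closed field $K^\sigma$. Then $K$ is the perfect hull of $K^\sigma$. So $K$ is perfect, hence so is its isomorphic copy $K^\sigma$, and $K=K^\sigma$, a contradiction.

Let $x\in K$ be transcendental over $K^\sigma$. The tuple $(x,x^d,\dots,x^{d^{n-1}})$ is a zero of no nonzero polynomial over $K^\sigma$ of degree less than $d$ in each variable. Since $n$ and $d$ are arbitrary, the second assertion follows by saturation.
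\end{proof}

\section{Dense Pairs}

In this section we describe, by first order conditions, how a model of $\TVFE$ sits inside a model of $\TVFA$. We then prove that extensions can be moved from the larger field into the smaller.

\subsection{Definition and Examples}

\begin{defn}
Let $L$ be a model of $\TVFA$ and let $K\subseteq L$ be a difference subfield closed under twists. A finite tuple $a$ from $L$ is \emph{\'etale} over $K$ if its coordinates are separably algebraic over $K(a^+)$. We call $(L,K)$ a \emph{dense pair} if $K$ is dense in $L$ for the valuation topology, and every tuple \'etale over $K$ lies in $K$.
\end{defn}

In a dense pair, $K$ is separably closed and is therefore a model of $\VFE$.

With a predicate for $K$, the dense pairs are the models of a recursive set of axioms $\DP$, in all characteristics at once. It says that $L\models\TVFA$ and that $K$ is a dense difference subfield. It also contains the following sentence for each $d\in\mathbf N$ and each $p$ that is prime or $1$; the hypothesis on the characteristic is omitted for $p=1$.
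\begin{quote}
$(\mathrm E_{p,d})$ If the characteristic is $p$, then $K^{\sigma/p^d}\subseteq K$, and $K$ contains every $d$-tuple $a$ with this property: each coordinate of $a$ is a simple root of a polynomial of degree at most $d$, whose coefficients are polynomials over $K$ of degree at most $d$ in the $a^{\sigma^i/p^m}$ with $1\le i\le d$ and $0\le m\le d$.
\end{quote}

\begin{lem}\label{hull}
Let $K$ be a model of $\VFE$ whose inversive hull $M$ is a model of $\TVFA$. Then $(M,K)$ is a dense pair.
\end{lem}

\begin{proof}
Put $K_n=\sigma^{-n}K$, so that $K_n$ is relatively separably closed in $K_{n+1}$. Let $a$ be \'etale over $K$ and lie in $K_{n+1}$, where $n\ge0$. Closure under twists gives $a^+\subseteq K_n$. So $a$ is separably algebraic over $K_n$, and therefore lies in $K_n$. By descending induction, $a$ lies in $K$.

For density it suffices to show that the closure of $K$ in $M$ contains $K_1$, because $\sigma$ is a homeomorphism of $M$. Let $c\in K_1$, and let $t\in K^\times$ with $vt>0$. By Fact \ref{vfa}(3), the equation $x^\sigma-tx=c^\sigma$ has a solution $x\in M$. As $x\in K(x^\sigma)$, it is \'etale over $K$, so $x\in K$. The difference $y=x-c$ satisfies $y^\sigma=t(y+c)$. If $vy\ge vc$, then $\sigma vy\ge vt+vc$. If $vy<vc$, then $\sigma vy=vt+vy>vy$, which forces $vy>0$ and $\sigma vy>vt$. In both cases
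\[
\sigma vy\ge vt+\min(0,vc).
\]
Since $\sigma\gamma>\gamma$ for $\gamma>0$, the values of $K$ are cofinal in those of $M$. So $vt$, and with it $vy$, can be made arbitrarily large.
\end{proof}

A \emph{Frobenius pair} is a pair $(K^{\alg},K)$, where $K$ is separably closed and nontrivially valued, and $\sigma$ is a Frobenius map $x\mapsto x^q$.

\begin{lem}\label{frob}
For each axiom of $\DP$ one can compute a number $q_0$ such that the axiom holds in all Frobenius pairs with $q>q_0$. In particular, an ultraproduct of Frobenius pairs along which $q\to\infty$ is a dense pair.
\end{lem}

\begin{proof}
The field $K^{\alg}$ is the inversive hull of $K$, and the polynomial $x^q-tx-c^q$ is separable. So the computation in Lemma \ref{hull} gives density for every $q$.

The axiom $(\mathrm E_{p,d})$ holds when $q>p^d$. Indeed, let $\ell$ be the characteristic; we may assume $p\in\{1,\ell\}$. Each twist $\sigma^i/p^m$ in the axiom is then a positive power of $x\mapsto x^\ell$. If $a$ is as in the axiom and lies in $K^{1/\ell^{n+1}}$, it is therefore separably algebraic over the separably closed field $K^{1/\ell^n}$, and lies in that field. By descending induction it lies in $K$.

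Finally, let $\psi$ be an axiom of $\TVFA$. In infinite Frobenius fields the condition $q\le q_0$ is expressed by a sentence. By Fact \ref{vfa}(3) we can test, for $q_0=1,2,\dots$, whether ``$\psi$ or $q\le q_0$'' holds in every algebraically closed, nontrivially valued Frobenius field, and the test eventually succeeds.
\end{proof}

\subsection{Transformally Independent Types Are Open}

\begin{lem}\label{open}
Let $L$ be a $\kappa$-saturated model of $\TVFA$, let $F$ be a small difference subfield, and let $b=(b_1,\dots,b_r)$ be transformally independent over $F$. There is a value $\gamma$ of $L$ such that every tuple $b'$ with $v(b_k'-b_k)>\gamma$ for all $k$ has the same complete type over $F$ as $b$.
\end{lem}

\begin{proof}
Replace $F$ by its inversive hull. The coordinates of the $b^{\sigma^i}$, for $i\in\mathbf Z$, are then algebraically independent over $F$, as one sees by applying a power of $\sigma$ to a relation. For a tuple $u$, let $A_u$ be the algebraic closure in $L$ of $F(u^{\sigma^i}:i\in\mathbf Z)$. It is an algebraically closed model of $\VFA$.

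Let $\Delta$ be the convex hull of the value group of $A_b$. Then $\sigma\Delta=\Delta$, and by saturation there is a value $\gamma>\Delta$. Let $R\supseteq\mathcal O$ be the valuation ring of the coarsening of $v$ by $\Delta$. It contains $A_b$, and its maximal ideal is $\mathfrak p=\{x:vx>\Delta\}$. The field $R/\mathfrak p$ carries the valuation ring $\mathcal O/\mathfrak p$ and an automorphism induced by $\sigma$. On any difference subfield of $L$ contained in $R$, the residue map $\pi\colon R\to R/\mathfrak p$ is an embedding of transformal valued fields.

Let $b'$ be as in the statement. Then $\pi({b'}^{\sigma^i})=\pi(b^{\sigma^i})$ for all $i\in\mathbf Z$. These residues are algebraically independent over $\pi F$, because $\pi$ is injective on $A_b$. Hence every nonzero polynomial over $F$ in the ${b'}^{\sigma^i}$ is a unit of $R$. As $R$ is integrally closed, it follows that $A_{b'}\subseteq R$.

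Now $\pi A_b$ and $\pi A_{b'}$ are algebraic closures, inside $R/\mathfrak p$, of the same subfield, so they are equal. Therefore
\[
(\pi|_{A_{b'}})^{-1}\circ\pi|_{A_b}\colon A_b\longrightarrow A_{b'}
\]
is an isomorphism of transformal valued fields that fixes $F$ and takes $b$ to $b'$. By Fact \ref{vfa}(2) it is a partial elementary map of $L$.
\end{proof}

\subsection{The Moving Lemma}

\begin{prop}\label{move}
Let $(L,K)$ be a $\kappa$-saturated dense pair and let $F\subseteq K$ be a small, separably closed model of $\VFE$. Let $D=F\langle a\rangle$ be an $\omega$-increasing transformal valued field extension of $F$, closed under twists and transformally separable over $F$. Let $b=(b_1,\dots,b_r)$ be a free part of $a$. Then there are nonempty open sets $U_1,\dots,U_r\subseteq K$ such that every $b'\in U_1\times\dots\times U_r$ is the image of $b$ under an embedding of $D$ in $K$ over $F$.
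\end{prop}

\begin{proof}
By Fact \ref{vfa}(1), $D$ lies in a model of $\TVFA$. The inversive hull of $F$ is algebraically closed, so by Fact \ref{vfa}(2) this model is elementarily equivalent to $L$ over $F$. By saturation we may assume $D\subseteq L$.

By Lemma \ref{free}(2), Lemma \ref{open} applies to $b$ and provides a value $\gamma$. Put $U_k=\{x\in K:v(x-b_k)>\gamma\}$, which is nonempty by density. Any $b'\in U_1\times\dots\times U_r$ has the same type over $F$ in $L$ as $b$. So it extends to a tuple $a'$ from $L$ with the same type as $a$. The coordinates of $a'$ are separably algebraic over $F(b',{a'}^+)\subseteq K({a'}^+)$. Thus $a'$ is \'etale over $K$ and lies in $K$. The required embedding is given by $a\mapsto a'$.
\end{proof}

\begin{cor}\label{elem}
If $(L,K)$ is a dense pair, then the inversive hull $M$ of $K$ is an elementary substructure of $L$.
\end{cor}

\begin{proof}
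If $a$ is \'etale over $M$, then $a^{\sigma^n}$ is \'etale over $K$ for large $n$. So $(L,M)$ is a dense pair. Let $(L^*,M^*)$ be an $|M|^+$-saturated elementary extension of it. For every finite tuple $a$ from $L$, the extension $M\langle a\rangle/M$ is transformally separable, as $M$ is inversive. By Lemma \ref{free}(1) and Proposition \ref{move}, it embeds in $M^*$ over $M$. Hence $M$ is existentially closed in $L$, and so $M\prec L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
By Lemma \ref{hull} and Corollary \ref{elem}, the class in question consists of the fields $K$ that occur in a dense pair $(L,K)$. Let $K_0$ be a model of its theory. By compactness, $K_0\prec K$ for some dense pair $(L,K)$. In particular $K_0\models\VFE$. Let $M_0\subseteq M$ be the inversive hulls of $K_0$ and $K$.

Suppose a quantifier free formula with parameters in $M_0$ has a solution in $M$. The map $\sigma$ is an automorphism of both structures, and a power of it takes the parameters into $K_0$ and the solution into $K$. The translated formula then has a solution in $K_0$, so the original one has a solution in $M_0$. Thus $M_0$ is existentially closed in $M$, and $M_0\models\TVFA$.
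\end{proof}

\section{The Model Companion}

We now use the freedom in the choice of $b'$ to make the embeddings of Proposition \ref{move} transformally separable. The main theorems follow from this.

\subsection{The Embedding Theorem}

\begin{thm}\label{embed}
Let $(L,K)$ be a $\kappa$-saturated dense pair with $K\models\TVFE_e$. Let $F\subseteq E$ be small, separably closed models of $\VFE_{\le e}$, with $F\subseteq K$. Suppose that $E$ and $K$ are transformally separable over $F$. Then there is an embedding $j\colon E\to K$ over $F$ such that $K$ is transformally separable over $jE$.
\end{thm}

\begin{proof}
By Lemma \ref{criterion}, both $E$ and $K$ are separable over $F$. Choose a $p$-basis $B_0$ of $F$ and extend it to a $p$-basis $B_0\sqcup B$ of $E$. By Lemma \ref{criterion} and Fact \ref{fields}(2), it is enough to find an embedding $j$ over $F$ such that:
\begin{enumerate}
\item[(i)] $B_0\cup jB$ is $p$-independent in $K$;
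\item[(ii)] if a tuple from $E$ is algebraically independent over $E^\sigma$, then its image is algebraically independent over $K^\sigma$.
\end{enumerate}
These requirements form a partial type over $F$ in the structure $K$, in variables indexed by $E$. By saturation it suffices to fix a finite tuple $a$ from $E$ and to embed $D=F\langle a\rangle$ so that (i) holds with $c=a\cap B$ in place of $B$, and (ii) holds for tuples from $D$. Take a free part $b$ of $a$ containing $c$, by Lemma \ref{free}, and list the coordinates of $c$ first. Let $U_1,\dots,U_r$ be given by Proposition \ref{move}.

\smallskip
\textbf{Step 1.} There is $b'\in U_1\times\dots\times U_r$ which is algebraically independent over $FK^\sigma$, and whose subtuple $c'$ corresponding to $c$ is $p$-independent over $F$ in $K$.

Suppose $u=(b_1',\dots,b_{k-1}')$ has been chosen. We need $b_k'\in U_k$ outside the relative algebraic closure $H$ of $FK^\sigma(u)$ in $K$. If $b_k$ belongs to $c$, we also need $b_k'$ outside $H'=FK^p(u)=K^p(B_0,u)$. Each field to be avoided is a proper subfield of $K$. For $H$ this is Lemma \ref{large}. For $H'$ it holds because $|B_0|+|u|<e$ when $e$ is finite, and $[K:K^p]\ge\kappa$ when $e=\infty$.

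A proper subfield of $K$ has empty interior: a subfield that contains a ball contains a ball around $0$, and every element of $K$ is a quotient of two elements of that ball. This settles the case where only $H$ must be avoided. In the other case, pick $x\in U_k\setminus H'$, and pick $y\in K\setminus H$ so close to $0$ that $x+y^p\in U_k$. Neither $x$ nor $x+y^p$ lies in $H'$. Since $y^p\notin H$, one of them lies outside $H$, and we take it as $b_k'$.

\smallskip
\textbf{Step 2.} An embedding $j\colon D\to K$ over $F$ with $jb=b'$ is as required.

The set $B_0$ is $p$-independent in $K$, so $B_0\cup c'$ is too. This is (i). For (ii), let $C$ be a transcendence basis of $F$ over $F^\sigma$. It is algebraically independent over $K^\sigma$, since $K/F$ is transformally separable. By Step 1, so is $C\cup b'$. On the other hand, $D$ is algebraic over $F(b,a^+)$, and hence over $D^\sigma(C,b)$. Thus $C\cup b'$ is a transcendence basis of $jD$ over $(jD)^\sigma$ that stays independent over $K^\sigma$. In other words, $jD$ and $K^\sigma$ are algebraically disjoint over $(jD)^\sigma$. A tuple from $D$ that is independent over $E^\sigma$ is independent over $D^\sigma$, so its image is independent over $K^\sigma$.
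\end{proof}

\begin{cor}\label{complete}
Let $K,K'\models\TVFE_e$ be transformally separable over a common separably closed model $F$ of $\VFE$. Then $K$ and $K'$ are elementarily equivalent over $F$.
\end{cor}

\begin{proof}
By Lemma \ref{hull}, after passing to elementary extensions we may assume that $K$ and $K'$ belong to $\kappa$-saturated dense pairs, with $F$ small. Consider the isomorphisms $F_1\to F_1'$ over $F$ between small, separably closed models of $\VFE$ such that $K/F_1$ and $K'/F_1'$ are transformally separable. The identity of $F$ is one of them. Given such a map and $x\in K$, choose a small $E\prec K$ containing $F_1$ and $x$. Both $E/F_1$ and $K/E$ are transformally separable, so Theorem \ref{embed} extends the map to one of the same kind with domain $E$. By symmetry, these maps form a back-and-forth system.
\end{proof}

\begin{rem}
If $F\models\VFE$ is not separably closed and $K/F$ is transformally separable, then Lemma \ref{criterion} shows that $K/F^{\sep}$ is transformally separable. So the conclusion of Corollary \ref{complete} still holds provided that the separable closures of $F$ in $K$ and $K'$ are isomorphic over $F$. This is the elimination of quantifiers down to the algebraic closure proved in \cite{DHa}.
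\end{rem}

\subsection{Existence of Models and Completions}

By a \emph{Frobenius ultraproduct} we mean an ultraproduct of separably closed, nontrivially valued Frobenius fields along which $q\to\infty$. By Lemma \ref{frob} and Corollary \ref{elem}, it is a model of $\TVFE$.

\begin{lem}\label{exist}
Let $L\models\TVFA$ and $e\in\mathbf N\cup\{\infty\}$, with $e=0$ if $p=1$. There is a model of $\TVFE_e$ whose inversive hull is elementarily equivalent to $L$. Unless $p>1$ and $e=0$, it can be taken to be a Frobenius ultraproduct.
\end{lem}

\begin{proof}
By Fact \ref{vfa}(3), $L$ is elementarily equivalent to an ultraproduct of algebraically closed, nontrivially valued Frobenius fields $(L_i,x\mapsto x^{q_i})$ with $q_i\to\infty$. Let $K_i$ be a separably closed, nontrivially valued field with the characteristic of $L_i$ and degree of imperfection $\max(e,1)$, equipped with $x\mapsto x^{q_i}$. By Robinson's theorem, $K_i^{\alg}\equiv L_i$. The ultraproduct $K$ of the $K_i$ is not inversive, and by Lemma \ref{frob} and Corollary \ref{elem} its inversive hull is elementarily equivalent to $L$.

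The degree of imperfection of $K$ is $e$, unless $p>1$ and $e=0$. In that case take the perfect hull of $K$ instead. It is algebraically closed and has the same inversive hull as $K$. It is not inversive, because $K$ is not algebraic over $K^\sigma$ (Lemma \ref{large}).
\end{proof}

Write $\mathbf F_K$ for the algebraic closure of the prime field in a separably closed model $K$ of $\VFE$. It is inversive, and it is trivially valued because $\sigma$ fixes the prime field. It does not change on passing to the inversive hull. Its isomorphism type as a difference field depends only on the theory of $K$, as one sees in a common elementary extension.

\begin{proof}[Proof of Theorem \ref{B}(2) and (3)]
Corollary \ref{complete} with $F=K\subseteq K'$ gives model completeness. With $F=\mathbf F_K$ it gives the classification in (3). The algebraic closure of a prime field, with any automorphism and the trivial valuation, is a model of $\VFA$, and so lies in a model of $\TVFA$. Lemma \ref{exist} therefore shows that all the invariants occur.

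It remains to embed a given $E\models\VFE_{\le e}$ in a model of $\TVFE_e$ that is transformally separable over it. Embed $E$ in some $L\models\TVFA$, and let $E^{\sep}$ be its separable closure there. This field has the same degree of imperfection as $E$, and $(E^{\sep})^\sigma=(E^\sigma)^{\sep}$. The perfect hull of $(E^\sigma)^{\sep}$ is its compositum with the perfect hull of $E^\sigma$, so $E^{\sep}$ is closed under twists. Moreover $(E^\sigma)^{\sep}$ is Galois over $E^\sigma$ and meets $E$ in $E^\sigma$, so $E^{\sep}/E$ is transformally separable. We may thus assume that $E$ is separably closed.

By Lemmas \ref{exist} and \ref{hull}, there is an $|E|^+$-saturated dense pair $(L',K)$ with $K\models\TVFE_e$ and $L'\equiv L$. Identify $\mathbf F_K$ with $\mathbf F_E$, and apply Theorem \ref{embed} over this inversive field.
\end{proof}

\subsection{Decidability and the Frobenius}

Define the \emph{index} $\tau(K)$ to be a symbol $*$ if $K$ is inversive, and the degree of imperfection of $K$ otherwise. In Frobenius pairs with a given $q$, the indices that occur are $*,1,2,\dots,\infty$.

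\begin{prop}\label{translate}
Given a sentence $\varphi$, one can compute numbers $n\ge1$ and $q_0$, and sentences $\varphi_*,\varphi_0,\dots,\varphi_n$, with the following property. Put $\varphi_t=\varphi_n$ for $n<t\le\infty$. Then
\[
K\models\varphi\iff L\models\varphi_{\tau(K)}
\]
whenever $(L,K)$ is a dense pair, or a Frobenius pair with $q>q_0$. In characteristic zero, $\varphi_0,\dots,\varphi_n$ are equivalent.
\end{prop}

\begin{proof}
In a dense pair, the theory of $K$ is determined by the theory of $L$ and by $\tau(K)$. This follows from Corollary \ref{elem} if $K$ is inversive, and from Theorem \ref{B}(3) otherwise. By compactness, ``$K\models\varphi$'' is equivalent modulo $\DP$ to a Boolean combination of sentences about $L$, the sentence ``$K$ is inversive'', and sentences
\[
\varepsilon_{\ell,m}\colon\quad\text{``$K$ has characteristic $\ell$ and degree of imperfection at least $m$''},
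\]
where $\ell$ is prime and $m\ge1$. Searching through formal proofs from $\DP$, we find such a combination together with a proof of the equivalence. The proof uses finitely many axioms, and Lemma \ref{frob} gives a bound $q_0$ for all of them.

Let $n\ge1$ bound the numbers $m$ that occur. We obtain $\varphi_t$ from the Boolean combination by two substitutions. Replace ``$K$ is inversive'' by true if $t=*$, and by false otherwise. Replace $\varepsilon_{\ell,m}$ by ``the characteristic is $\ell$'' if $t\ne*$ and $t\ge m$, and by false otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Frobenius ultraproducts satisfy the stated axioms, since a perfect Frobenius field is inversive. Conversely, let $K$ satisfy the axioms. Then $K$ is elementarily equivalent to a Frobenius ultraproduct: by Fact \ref{vfa}(3) if it is inversive, and by Lemma \ref{exist} and Theorem \ref{B}(3) if it is not. This proves the axiomatization.

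Given $\varphi$, apply Proposition \ref{translate} and put $\psi=\varphi_*\wedge\varphi_1\wedge\dots\wedge\varphi_n$. By Lemmas \ref{hull} and \ref{exist}, $\TVFE\vdash\varphi$ if and only if $\TVFA\vdash\psi\wedge\varphi_0$. By Robinson's theorem, for each $q>q_0$ we have:
\begin{quote}
$(\dagger)$ $\varphi$ holds in all separably closed, nontrivially valued fields with Frobenius $x\mapsto x^q$ if and only if $\psi$ holds in the algebraically closed ones.
\end{quote}
Hence $\widetilde T\vdash\varphi$ if and only if $\TVFA\vdash\psi$. Both theories are therefore decidable, by Fact \ref{vfa}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We first decide whether $\varphi$ holds in all nontrivially valued members of the class. By $(\dagger)$ and Fact \ref{vfa}(3), we can decide whether it holds in all those with $q>q_0$. Let $q$, a power of the prime $\ell$, be one of the finitely many remaining values. Substituting $x^q$ for $x^\sigma$ turns $\varphi$ into a sentence $\theta$ about valued fields. A field of characteristic $\ell$ can be equipped with arbitrarily high powers of the Frobenius. So $\theta$ holds in all separably closed, nontrivially valued fields of characteristic $\ell$ if and only if $\widetilde T\vdash(\ell=0\to\theta)$. Theorem \ref{C} decides this.

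For trivially valued members, $\varphi$ is equivalent to the sentence $\varphi'$ about difference fields obtained by replacing $vx\le vy$ with ``$x\ne0$ or $y=0$''. A separably closed field has an elementary extension that is not algebraic over the prime field, and this extension carries a nontrivial valuation. So $\varphi$ holds in all trivially valued members if and only if $\varphi'$ holds in all nontrivially valued ones, which we have just seen how to decide.
\end{proof}

\end{document}
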